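# The maximal Betti numbers of semi-algebraic sets defined by many polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest total Betti number of a subset of $\mathbb R^k$ defined by an arbitrary Boolean formula in $s$ polynomials of degree at most $d$. For fixed $k$ and $d$, we prove that it is asymptotic to $2^{k-1}E_k\,(sd)^k/k!$, where $E_k$ is the number of alternating permutations of $k$ letters. For closed sets, the same formula holds with $\binom{k-1}{\lfloor (k-1)/2\rfloor}$ in place of $2^{k-1}E_k$. In particular, the bound $(O(sd/k))^k$ for closed sets does not extend to arbitrary ones.

## 1 Introduction

We determine, to first order in the number of defining polynomials, how large the total Betti number of a semi-algebraic set can be.

Oleinik and Petrovsky [OP49], Thom [Tho65] and Milnor [Mil64] bounded the Betti numbers of a real algebraic set in terms of the degree $d$ and the number $k$ of variables. In applications to discrete geometry, $d$ and $k$ are usually fixed and the number $s$ of polynomials is large. For sets described by non-strict inequalities without negations, Basu, Pollack and Roy [BPR05] proved a bound with leading term $(O(d))^ks^k/k!$. For the number of connected components of all sign conditions, they later found the exact leading term, which is $(2d)^ks^k/k!$ [BPR09].

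Sets defined by arbitrary formulas need not be locally closed, and they are harder to handle. Gabrielov and Vorobjov first proved the bound $(O(s^2d))^k$ for them [GV05]. They then constructed a homotopy equivalent compact set described by $O(ks)$ polynomials [GV09]. Together with [BPR05], this gives the leading term $(O(d))^ks^k$, about $k!$ times that of the closed case. To our knowledge, it has remained open whether this loss is necessary, and the exact leading term was unknown even for closed sets.

We settle both questions. Let $B(k,d,s)$ be the maximum total Betti number of a subset of $\mathbb R^k$ defined by a Boolean formula in $s$ polynomials of degree at most $d$. Let $B^{\rm cl}(k,d,s)$ be the maximum over those sets that are closed. Define $E_n$ by $\sum E_nz^n/n!=\sec z+\tan z$.

**Theorem.** *For fixed $k,d\ge1$, as $s\to\infty$,*
$$B(k,d,s)\sim 2^{k-1}E_k\,\frac{(sd)^k}{k!},\qquad B^{\rm cl}(k,d,s)\sim\binom{k-1}{\lfloor (k-1)/2\rfloor}\frac{(sd)^k}{k!}.$$

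The first constant takes the values $1,2,8,40,256,\dots$, and $2^{k-1}E_k/k!\sim\frac2\pi(\frac4\pi)^k$. Thus the factorial loss cannot be avoided. The maximum is attained asymptotically by the set of points where an even number of suitable polynomials vanish.

The upper bound comes from a finer statement. For a family $\mathcal P$, let $N(\mathcal P)$ be the number of pairs formed by a $k$-element subfamily and a nondegenerate real common zero of it.

**Theorem.** *If $S$ is defined by a Boolean formula in a family $\mathcal P$ of $s$ squarefree polynomials of degree at most $d$, its total Betti number is at most $2^{k-1}E_k\,N(\mathcal P)+o(s^k)$, uniformly in $\mathcal P$ and $S$.*

No general position is assumed. We do not obtain an explicit rate for the error term.

The proof bounds the contribution of each point to a Morse inequality. At a transversal intersection, this is an extremal problem on posets. Sagan, Yeh and Ziegler [SYZ94] solved the analogous problem for Möbius functions of subsets of a Boolean algebra, where the numbers $E_n$ also appear. Readdy [Rea95] treated rank selections in the face lattice of the cross-polytope. The remaining work is to control degenerate points, for which we use nested thresholds as in [GV05].

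Section 2 fixes the notation and recalls the Morse theory we need. Section 3 treats hyperplane arrangements and contains the lower bounds. Section 4 proves the upper bounds for arbitrary families.

## 2 Preliminaries

### 2.1 Basic definitions and notation

Cohomology has coefficients in a fixed field $\mathbb K$, and $b(S)=\dim H^*(S)$. The constants in $O$ and $o$ depend only on $k$ and $d$, unless a subscript says otherwise. We put
$$M_k=2^{k-1}E_k,\qquad M_k^{\rm cl}=\binom{k-1}{\lfloor (k-1)/2\rfloor}.$$

Throughout, $\mathcal P=\{P_1,\dots,P_s\}$ is a family of nonconstant real polynomials in $k$ variables of degree at most $d$. A *$\mathcal P$-set* is a set defined by a Boolean formula in the signs of the $P_i$. We write $Z(P)$ for the real zero set of $P$, $\mathcal P_x$ for the set of members of $\mathcal P$ vanishing at $x$, and $m_x=\#\mathcal P_x$.

We use Hardt's triviality theorem and the triangulation of continuous semi-algebraic functions on compact sets (see [Cos00]).

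Suppose that a convex set is divided into finitely many relatively open polyhedral cells, and that the closure of each cell is a union of cells. Let $\Pi$ be any set of cells, ordered by the closure relation. For $\sigma\in\Pi$, the union of the cells $\tau\ge\sigma$ of $\Pi$ is star-shaped about a point of $\sigma$. By McCord's theorem [McC66],
$$\textstyle\bigcup_{\sigma\in\Pi}\sigma\ \text{ has the cohomology of the order complex }\Delta(\Pi), \tag{1}$$
compatibly with passing to subsets of $\Pi$.

### 2.2 Morse multiplicities

Let $R$ be the field of real numbers algebraic over the field generated by the coefficients of $\mathcal P$. All auxiliary thresholds will be rational, so the sets built from them are defined over $R$. Choose $a\in\mathbb R^k$ with coordinates algebraically independent over $R$, and put $h(x)=|x-a|^2$. This function is proper. It has finitely many critical points on every semi-algebraic Whitney stratification defined over $R$.

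For a semi-algebraic set $A$ defined over $R$, let
$$\mu_x(A)=\dim H^*\big(A\cap U,\ A\cap U\cap\{h<h(x)\}\big),$$
where $U$ is a small open ball centred at $x\in\mathbb R^k$. This is the dimension of the Morse group at $x$ of the constructible complex $\mathcal C_A=Rj_*\mathbb K$, where $j:A\to\mathbb R^k$ is the inclusion. For $A'\subset A$, define $\mu_x(A,A')$ in the same way from the cone of $\mathcal C_A\to\mathcal C_{A'}$. These numbers vanish outside the stratified critical points, and we put $\nu=\sum_x\mu_x$.

A *system of levels* is a sequence $c_0<0<c_1<\dots<c_p$ of numbers transcendental over $R(a)$. Write $A_i=A\cap\{h\le c_i\}$, and define
$$\|A,A'\|=\sum_{i=1}^p\dim H^*\Big(\operatorname{cone}\big(C^*(A_i,A'_i)\to C^*(A_{i-1},A'_{i-1})\big)\Big),\qquad \|A\|=\|A,\emptyset\|.$$
This quantity is additive on topological disjoint unions, and subadditive in Mayer–Vietoris sequences and in sequences of pairs. It is unchanged by an inclusion that is a homotopy equivalence at each level.

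Morse theory for constructible sheaves (see [KS90, §5.4] and [Sch03, Chapter 5]) gives
$$b(A)\le\nu(A),\qquad \|A,A'\|\le\nu(A,A'). \tag{2}$$
The second inequality is an equality if the levels separate the critical values and $c_p$ exceeds all of them. Therefore a bound for $\|\cdot\|$ that is independent of the levels is also a bound for $\nu$.

Finally, if $A$ is defined by at most $T$ polynomials of degree at most $d$, then
$$\nu(A)=O_T(1). \tag{3}$$
Indeed, apply Hardt's theorem with the coefficients, the point $a$ and the level as parameters. It bounds the Betti numbers of the sublevel sets, and also the number of values at which their topology can change.

## 3 Hyperplane arrangements

### 3.1 Generic arrangements

We begin with the examples that give the lower bounds.

**Proposition 1.** *We have $B(k,d,s)\ge M_k(sd)^k/k!-O(s^{k-1})$ and $B^{\rm cl}(k,d,s)\ge M^{\rm cl}_k(sd)^k/k!-O(s^{k-1})$.*

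*Proof.* Take $n=sd$ hyperplanes in general position, split them into $s$ groups of $d$, and let $P_i$ be the product of the equations in the $i$th group. The arrangement has $\binom kj\binom nk+O(s^{k-1})$ faces of codimension $j$.

Call a face *ordinary* if the hyperplanes containing it belong to different groups. All but $O(s^{k-1})$ faces are ordinary, and every face above an ordinary one is ordinary.

Let $S$ be the set where an even number of the $P_i$ vanish, and let $\Pi$ be its set of faces. For $\tau\in\Pi$, let $u(\tau)$ be the sum of $(-1)^r$ over the chains $\tau=\tau_0<\dots<\tau_r$ in $\Pi$. Then $u(\tau)=O(1)$, and $\chi(S)=\sum_{\tau\in\Pi} u(\tau)$ by (1).

The order complex of $\Pi_{\ge\tau}$ is a cone, so the sum of $u$ over $\Pi_{\ge\tau}$ is $1$. Hence, on ordinary faces of even codimension $j$, the function $u$ takes a value $u_j$ determined by
$$\sum_{i\text{ even}}\binom ji2^{j-i}u_i=1 .$$
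That is, $\sum_{j\text{ even}}u_jz^j/j!=\cosh z/\cosh 2z$. Up to $O(s^{k-1})$, the Euler characteristic $\chi(S)$ is therefore $\binom nk$ times the coefficient of $z^k/k!$ in
$$\frac{e^z\cosh z}{\cosh2z}=\frac{1+\tanh2z+\operatorname{sech}2z}{2}.$$
This coefficient is $\pm M_k$, and $b(S)\ge|\chi(S)|$.

Now let $S$ be the closed set where at least $j$ of the $P_i$ vanish. Intersecting $S$ with a large cube preserves its homotopy type and adds $O(s^{k-1})$ cells. Hence
$$\chi(S)=\binom nk\sum_{i\ge j}(-1)^{k-i}\binom ki+O(s^{k-1})=\pm\binom{k-1}{j-1}\binom nk+O(s^{k-1}).$$
It suffices to take $j=\lfloor(k-1)/2\rfloor+1$. $\square$

Next we show that no choice of faces does better at a single vertex. Order $L=\{0,+,-\}^k$ componentwise, with $0<+$ and $0<-$. For $\Pi\subset L$, let $\Pi^-$ consist of the elements of $\Pi$ having an entry $-$.

**Lemma 2.** *For every $\Pi\subset L$, we have $\dim H_*(\Delta(\Pi),\Delta(\Pi^-))\le M_k$. If $\Pi$ is a lower set, this dimension is at most $M_k^{\rm cl}$.*

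*Proof.* Let $E(z)=\sec z+\tan z$ and $G(z)=\sum G_nz^n/n!=1/(\cos z-\sin z)$. We will use the identities
$$2E'=1+E^2,\qquad G'(z)=G(z)E(2z),\qquad G(z)^2=E'(2z). \tag{4}$$

Write $|x|$ for the number of nonzero entries of $x$, and adjoin a largest element $\top$ to $L$. For $v<w$, let $K(v,w)$ be the augmented chain complex of $\Delta(\Pi\cap(v,w))$. Put $K(v,v)=\mathbb K$.

We also use a formal symbol $\bot$. The complex $K(\bot,w)$ is spanned by the chains $x_1<\dots<x_r<w$, with $r\ge0$ and $x_i\in\Pi$, whose least term lies in $\{0,+\}^k$. (The least term is $w$ if $r=0$.) The other chains span a subcomplex, and $K(\bot,w)$ is the quotient by it.

Let $\beta(v,w)$ be the total dimension of the homology of $K(v,w)$. We have to bound $\beta(\bot,\top)$.

Fix a coordinate in which $v$ is zero and $w$ is nonzero; the symbols $\bot$ and $\top$ impose no restriction. Below, "entry" refers to this coordinate. The letter $y$ ranges over the elements of $L$ with entry $0$ such that $v\le y<w$, with no lower restriction if $v=\bot$. For a sign $\epsilon$, let $y^\epsilon$ be obtained by changing the entry of $y$ to $\epsilon$. There are two reductions.

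**(I$_\epsilon$)** Consider the quotient complex of chains in which some term, possibly $w\in L$, has entry $\epsilon$. If $v=\bot$, we require $\epsilon=+$. Filter by the least such term $y^\epsilon$. Each graded piece is the tensor product of the part below $y^\epsilon$ and $K(y^\epsilon,w)$. If $y\in\Pi$ and $y\ne v$, adding or deleting $y$ shows that the first factor is acyclic. Otherwise that factor is $K(v,y)$. So the homology has dimension at most
$$\sum\beta(v,y)\,\beta(y^\epsilon,w),\quad\text{over }y\text{ with }(y\notin\Pi\text{ or }y=v)\text{ and }(y^\epsilon\in\Pi\text{ or }y^\epsilon=w).$$

**(II$_\epsilon$)** Consider the subcomplex of chains in which no term has entry $-\epsilon$. If $v=\bot$, we require $\epsilon=-$, so that every such chain has a term with entry $0$. Filter by the greatest term $y$ with entry $0$, possibly $v\in L$. The part below $y$ is $K(v,y)$. The part above $y$ is acyclic if $y^\epsilon\in\Pi$ and $y^\epsilon\ne w$, and otherwise it is $K(y^\epsilon,w)$. So the homology has dimension at most
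$$\sum\beta(v,y)\,\beta(y^\epsilon,w),\quad\text{over }y\text{ with }(y\in\Pi\text{ or }y=v)\text{ and }(y^\epsilon\notin\Pi\text{ or }y^\epsilon=w).$$

We deduce three estimates, each by induction on $n$.

(a) *If $v\le w$ lie in $L$ and $n=|w|-|v|$, then $\beta(v,w)\le E_n$.* This is clear for $n\le1$. For $n\ge2$, let $\epsilon$ be the entry of $w$. Both reductions apply to the whole complex, and no $y$ occurs in both sums. By (4),
$$2\beta(v,w)\le\sum_l\binom{n-1}lE_lE_{n-1-l}=2E_n.$$

(b) *If $v\in L$ and $n=k-|v|$, then $\beta(v,\top)\le G_n$.* This is clear for $n=0$. For $n\ge1$, the reductions (I$_\epsilon$) and (II$_{-\epsilon}$) together account for all chains. Only $y=v$ can occur in both sums, and it does so only if $v^\epsilon\in\Pi$ and $v^{-\epsilon}\notin\Pi$. Choose $\epsilon$ so that this fails. Then
$$\beta(v,\top)\le\sum_l\binom{n-1}l2^lE_lG_{n-1-l}=G_n.$$

(c) *The sum of $\beta(\bot,w)$ over all $w\in L$ with a given support of size $n$ is at most $G_n$.* This is clear for $n=0$. For $n\ge 1$, fix a coordinate in the support, and use (I$_+$) or (II$_-$) according to the entry of $w$. The first requires $y\notin\Pi$ and the second requires $y\in\Pi$. Hence an element $y$ with $|y|=l$ occurs for at most $2^{n-1-l}$ choices of $w$. The sum is at most
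$$\sum_l\binom{n-1}lG_l\,2^{n-1-l}E_{n-1-l}=G_n.$$

Finally, apply (I$_+$) and (II$_-$) to $K(\bot,\top)$. No $y$ occurs twice, so (b), (c) and (4) give
$$\beta(\bot,\top)\le\sum_l\binom{k-1}lG_lG_{k-1-l}=2^{k-1}E_k.$$

If $\Pi$ is a nonempty lower set, then $\Delta(\Pi)$ is a cone. Replacing every $+$ by $0$ retracts $\Pi^-$, up to homotopy, onto the face poset of a possibly empty simplicial complex with at most $k$ vertices. By a theorem of Björner and Kalai [BK88], the reduced Betti numbers of such a complex sum to at most $M_k^{\rm cl}$. $\square$

### 3.2 Arbitrary arrangements

**Proposition 3.** *Let $\ell_1,\dots,\ell_m$ be nonzero linear forms spanning $(\mathbb R^k)^*$, and let $q$ be the number of $k$-element subfamilies that are bases. Let $\lambda$ be a linear form lying in no proper subspace spanned by some of the $\ell_i$. For every union $S$ of faces of the arrangement $\{\ell_i=0\}$,*
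$$\dim H^*(S,S\cap\{\lambda<0\})\le M_k\,q.$$
*If $S$ is closed, $M_k$ can be replaced by $M_k^{\rm cl}$.*

*Proof.* Let $\Pi$ be the set of faces of $S$, and let $\Pi_0$ consist of those meeting $\{\lambda<0\}$. By (1), the group in question is $H^*(\Delta(\Pi),\Delta(\Pi_0))$.

Translate the hyperplanes generically. This gives a simple arrangement with $q$ vertices. For one of its faces $F$, let $\pi(F)$ be the face of the original arrangement whose closure is the recession cone of $\overline F$. The map $\pi$ preserves order.

To a sign vector $\sigma$, associate the polytope
$$Z_\sigma=\sum_{\sigma_i\ne0}\sigma_i\ell_i+\sum_{\sigma_i=0}[-\ell_i,\ell_i].$$
The original faces give the faces of the zonotope $Z_0$. The new faces give the cells of a subdivision of $Z_0$, and both correspondences reverse order (see [Zie95, Lecture 7]).

We have $Z_F\subset Z_\sigma$ exactly when $F$ agrees with $\sigma$ wherever $\sigma$ is nonzero, that is, when $\sigma\le\pi(F)$. So the relative interior of $Z_F$ lies in that of $Z_{\pi(F)}$. Consequently $\Pi$ and $\Pi'=\pi^{-1}(\Pi)$ describe the same subset of $Z_0$, and so do $\Pi_0$ and $\Pi_0'=\pi^{-1}(\Pi_0)$. By (1), it suffices to bound the homology of $(\Delta(\Pi'),\Delta(\Pi'_0))$.

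The set $\Pi_0'$ consists of the faces of $\Pi'$ on which $\lambda$ is unbounded below. On the closure of any other face, $\lambda$ attains its minimum at a unique vertex. Filter the relative chains by the value of this minimum for their least element.

The graded complex has one summand for each vertex. The faces above a vertex form a copy of $L$, in which we let $+$ denote the edges along which $\lambda$ increases. The summand is then the complex of Lemma 2, and the bound follows. If $S$ is closed, then $\Pi$ and $\Pi'$ are lower sets, and the second part of that lemma applies. $\square$

## 4 Arbitrary families of polynomials

### 4.1 An upper bound along a hypersurface

We will show that the points of any one hypersurface contribute only $O(s^{k-1})$ to $\nu(S)$. Fix a system of levels. None of the constants below depends on it.

**Lemma 4.** *Let $Q\ne0$ have degree at most $d$. Let $W\subset Z(Q)$ be obtained by unions and intersections from $n\ge1$ sets $Z(Q)\cap\{F_l\ge0\}$, with $\deg F_l\le d$ and all coefficients in $R$. Then $\|W\|=O(n^{k-1})$.*

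*Proof.* Replace each inequality $F_l\ge0$ by $F_l+t\theta_l\ge0$, with $\theta_l>0$, and call the resulting set $W_t$. For small $t>0$, the inclusion $W\subset W_t$ is a homotopy equivalence at each level. Thus $\|W\|\le\nu(W_t)$.

The image of $Z(Q)$ under any $k$ of the $F_l$ lies in a proper algebraic subset of $\mathbb R^k$. So, for general $\theta$ and small $t$, at most $k-1$ of the polynomials $F_l+t\theta_l$ vanish at any point of $Z(Q)$.

Near each point, $W_t$ therefore coincides with a set defined by $Q$ and at most $k-1$ of these polynomials. There are $O(n^{k-1})$ such sets, and each has $\nu=O(1)$ by (3). Since $\mu_x$ is local, $\nu(W_t)=O(n^{k-1})$. $\square$

The next lemma is a version of Milnor's comparison of a ball with a tube.

**Lemma 5.** *Let $W$ be semi-algebraic, and let $g\ge q>0$ be continuous semi-algebraic functions on $W$. For $\eta$ small, and then $\varepsilon$ small, the inclusion $W\cap\{g\le\eta,\ q=\varepsilon\}\subset W\cap\{g\le\eta\}$ is a homotopy equivalence.*

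*Proof.* Put $W(\eta,\varepsilon)=W\cap\{g\le\eta,\ q\le\varepsilon\}$, so that $W(\eta,\eta)=W\cap\{g\le\eta\}$. Apply Hardt's theorem to $g$, to $(g,q)$, and to $q$ restricted to $\{g\le\eta\}$. For $0<\varepsilon'\ll\varepsilon\ll\eta\ll1$, it shows, respectively, that
$$W(\varepsilon,\varepsilon)\subset W(\eta,\eta),\qquad W(\varepsilon,\varepsilon')\subset W(\eta,\varepsilon'),\qquad W(\eta,\varepsilon')\subset W(\eta,\varepsilon)$$
are homotopy equivalences. For the second, note that the rectangle $[\varepsilon,\eta]\times(0,\varepsilon']$ lies in a single cell of triviality.

In the sequence
$$W(\varepsilon,\varepsilon')\subset W(\varepsilon,\varepsilon)\subset W(\eta,\varepsilon)\subset W(\eta,\eta),$$
both composites of two consecutive maps are thus equivalences. Hence all three maps are equivalences. Finally, $W(\eta,\varepsilon)$ deformation retracts onto its subset $\{q=\varepsilon\}$, by the triviality of $q$. $\square$

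A *window* is a set obtained by unions and intersections from $O(s)$ non-strict inequalities of degree at most $d$ with coefficients in $R$.

**Lemma 6.** *Let $S$ be a $\mathcal P$-set and $K$ a window. Let $Z=Z(Q)$, where $Q$ is nonconstant, has degree at most $d$ and has coefficients in $R$.*

1. *If $K\subset Z$, then $\|S\cap K\|=O(s^{k-1})$.*
2. *In general, $\|S\cap K,\ (S\cap K)\setminus Z\|=O(s^{k-1})$.*

*Proof.* Let $\rho(x)$ be the dimension of the linear span of $\mathcal P_x$, so that $\rho\le\binom{k+d}k$. We prove each assertion by induction on an integer $r$ such that $\rho\le r$ on $K\cap Z$. For $r=-1$, the set $K\cap Z$ is empty and both quantities are zero. The number of steps is bounded, so the implied constants may grow at each step.

For $r\ge0$, let
$$g=\max\Big\{|Q|,\ \min_I\max_{i\in I}|P_i|\Big\},$$
where $I$ ranges over the linearly independent $r$-element subfamilies of $\mathcal P$. For $r=0$ this means $g=|Q|$. If there is no such subfamily, we simply decrease $r$.

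The set $F=K\cap\{g=0\}=K\cap Z\cap\{\rho=r\}$ is a window, and $\|F\|=O(s^{k-1})$ by Lemma 4.

The signs of $\mathcal P$ are locally constant on $F$. Indeed, if $y\in F$ is close to $x\in F$, then $\mathcal P_y\subset\mathcal P_x$. Their spans have equal dimension, so $\mathcal P_y=\mathcal P_x$. It follows that $F'=F\cap S$ and $F''=F\setminus S$ are closed.

We now work inside the compact set $\{h\le c_p\}$. Triangulate $K$ compatibly with $S$, $Z$ and the sublevel sets of $h$, so that $g$ is linear on simplices. Take $\eta$ smaller than all positive values of $g$ at vertices, and small enough for Lemma 5.

Let $K_\le$, $K_=$ and $K_\ge$ be the parts of $K$ where $g\le\eta$, $g=\eta$ and $g\ge\eta$. They are windows, and the induction hypothesis applies to the last two. The set $K_=$ has a collar on both sides, so Mayer–Vietoris applies to the cover of $K$ by $K_\le$ and $K_\ge$, and to its restrictions to $S$ and $S\setminus Z$.

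The linear retraction onto $F$ splits $K_\le$ into disjoint neighbourhoods $U'$ of $F'$ and $U''$ of $F''$. It deforms $S\cap U'$ onto $F'$. The set $S\cap U''$ is the product of $S\cap U''\cap K_=$ and $(0,\eta]$, compatibly with $Z$. Both descriptions respect the levels. Therefore
$$\|S\cap K\|\le\|F\|+2\|S\cap K_=\|+\|S\cap K_\ge\|,$$
which proves the first assertion.

Write $\delta(K)$ for the quantity in the second assertion. The same decomposition, together with the sequence of the pair on $U'$, gives
$$\delta(K)\le\|F\|+\|(S\cap K_\le)\setminus Z\|+2\delta(K_=)+\delta(K_\ge).$$
Apply Lemma 5 with $q=|Q|$ at each level. For small $\varepsilon$, the second term on the right equals $\|S\cap K_\le\cap\{|Q|=\varepsilon\}\|$. This is $O(s^{k-1})$ by the first assertion applied to $Q\pm\varepsilon$. $\square$

**Proposition 7.** *For every $\mathcal P$-set $S$ and every $Q\in\mathcal P$, we have $\sum_{x\in Z(Q)}\mu_x(S)=O(s^{k-1})$. Consequently,*
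$$\sum_x m_x\,\mu_x(S)=O(s^k).$$

*Proof.* Put $Z=Z(Q)$ and $S^\circ=S\setminus Z$. We have $\mu_x(S)\le\mu_x(S,S^\circ)+\mu_x(S^\circ)$. By Lemma 6 with $K=\mathbb R^k$, we have $\nu(S,S^\circ)=O(s^{k-1})$. It remains to bound $\sum_{x\in Z}\mu_x(S^\circ)$.

Choose levels such that $\|S^\circ\|=\nu(S^\circ)$. Let $S_\le$, $S_=$ and $S_\ge$ be the parts of $S$ where $|Q|\le\varepsilon$, $|Q|=\varepsilon$ and $|Q|\ge\varepsilon$. For small $\varepsilon$, the inclusion $S_\ge\subset S^\circ$ is a homotopy equivalence at each level, and $\mu_y(S)=0$ whenever $0<|Q(y)|\le\varepsilon$. Thus
$$\nu(S^\circ)\le\nu(S_\ge)=\sum_{x\notin Z}\mu_x(S^\circ)+\sum_{|Q(y)|=\varepsilon}\mu_y(S_\ge).$$

By the triviality of $Q$ near $\pm\varepsilon$, there is a Mayer–Vietoris triangle
$$\mathcal C_S\to\mathcal C_{S_\ge}\oplus\mathcal C_{S_\le}\to\mathcal C_{S_=}.$$
If $|Q(y)|=\varepsilon$, then $\mu_y(S)=0$, and the triangle gives $\mu_y(S_\ge)\le\mu_y(S_=)$. Hence
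$$\sum_{x\in Z}\mu_x(S^\circ)\le\nu(S_=)=O(s^{k-1}),$$
by Lemma 6. Summing over $Q\in\mathcal P$ gives the last assertion. $\square$

### 4.2 Points on few hypersurfaces

From now on, the members of $\mathcal P$ are squarefree. Fix an integer $T$. Call a $k$-tuple of distinct members *tangent* if it has a real common zero $x$, with $m_x\le T$, at which its gradients are linearly dependent.

**Lemma 8.** *There are $o_T(s^k)$ tangent tuples.*

*Proof.* Suppose that tangent tuples have density bounded below in arbitrarily large families. By Erdős's theorem on hypergraphs [Erd64], they contain complete $k$-partite subhypergraphs with arbitrarily large parts.

Taking an ultraproduct, we get an algebraically closed field $\Omega$ of characteristic zero and $k$ infinite sequences of squarefree polynomials over $\Omega$, of degree at most $d$, with the following property. Every choice of one term from each sequence has a common zero at which the gradients are dependent and at most $T$ terms of the sequences vanish.

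Passing to subsequences, we may assume that the $i$th sequence is Zariski dense in an irreducible variety $V_i$ of polynomials. Let $U\subset\Omega^k$ be the complement of the base loci of the $V_i$. All the common zeros just mentioned lie in $U$. Therefore the set
$$\{(x,Q_1,\dots,Q_k)\in U\times V_1\times\dots\times V_k:\ Q_1(x)=\dots=Q_k(x)=0,\ \det(\nabla Q_i(x))=0\}$$
dominates $\prod V_i$. Let $(x,Q_1,\dots,Q_k)$ be the generic point of a dominating component, and let $\Lambda$ be its function field.

Since $x\in U$, each $Q_i$ has transcendence degree at most $\dim V_i-1$ over $\Omega(x)$. Thus
$$\sum_i\dim V_i\le\operatorname{trdeg}_\Omega\Lambda\le k+\sum_i(\dim V_i-1),$$
and equality holds in every estimate used. In particular, the coordinates of $x$ are algebraically independent over $\Omega$, and $x$ has transcendence degree $k-1$ over $\Omega(V_i)$. The generic member $Q_i$ of $V_i$ is squarefree, so its singular locus has dimension at most $k-2$. Hence $\nabla Q_i(x)\ne0$.

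The space of differentials of $\Lambda/\Omega$ is the direct sum of the subspaces $D_i$ spanned by the differentials of the coefficients of $Q_i$. Differentiating $Q_i(x)=0$ shows that
$$\omega_i=\sum_j\partial_jQ_i(x)\,dx_j$$
belongs to $D_i$. It is nonzero, because the $dx_j$ are independent. So the $\omega_i$ are linearly independent, and hence so are the gradients. This is a contradiction. $\square$

A finite family of real polynomials vanishing at $x$ is *clean at $x$* if the following two conditions hold:

- its gradients at $x$ span $\mathbb R^k$;
- whenever a subfamily $I$ has independent gradients and the gradient of a member $P$ lies in their span, $P$ vanishes on the zero set of $I$ near $x$.

Let $q_x$ be the number of $k$-element subfamilies of $\mathcal P_x$ with independent gradients at $x$. Thus $\sum_xq_x=N(\mathcal P)$.

**Lemma 9.** *If $\mathcal P_x$ is clean at $x$, then $\mu_x(S)\le M_kq_x$ for every $\mathcal P$-set $S$. If $S$ is closed, then $\mu_x(S)\le M^{\rm cl}_kq_x$.*

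*Proof.* The point $x$ has coordinates in $R$. By the choice of $a$, the gradient of $h$ at $x$ lies in no proper subspace spanned by gradients of $\mathcal P_x$. So the family remains clean when $h-h(x)$ is added to it.

Deform each member $P$ of the enlarged family to its linear part by $P_t(u)=P(x+tu)/t$, where $0\le t\le1$ and $u$ lies in a small closed ball. A subfamily with independent gradients defines a smooth manifold that is submersive over $t$. By cleanliness, this manifold depends only on the span of those gradients, and every intersection of the sets $\{P_t=0\}$ is such a manifold.

If the ball is small enough, all these manifolds are transverse to its boundary for every $t$. They therefore define a Whitney stratification to which Thom's first isotopy lemma applies. The resulting isotopy fixes the origin and preserves all zero sets, hence all signs.

So $\mu_x(S)$ can be computed in the arrangement of tangent hyperplanes, with $\lambda=d_xh$. The result now follows from Proposition 3. $\square$

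### 4.3 The asymptotic formula

**Theorem 10.** *Let $\mathcal P$ consist of $s$ squarefree polynomials of degree at most $d$, and let $S$ be a $\mathcal P$-set. Then, uniformly in $\mathcal P$ and $S$,*
$$b(S)\le M_kN(\mathcal P)+o(s^k).$$
*If $S$ is closed, $M_k$ can be replaced by $M_k^{\rm cl}$.*

*Proof.* Fix $T$. By (2), it suffices to bound $\sum_x\mu_x(S)$. By Proposition 7, the points with $m_x>T$ contribute $O(s^k/T)$.

Near a point $x$, the set $S$ coincides with a $\mathcal P_x$-set. So (3) shows that, for each subfamily $A$ with at most $T$ members,
$$\sum_{x:\ \mathcal P_x=A}\mu_x(S)=O_T(1). \tag{5}$$

We count the relevant subfamilies by cutting irreducible components with hypersurfaces that do not contain them, as in the proofs of Bézout inequalities in [Hei83] and [HJS13]. A *flag* for a tuple $(Q_1,\dots,Q_j)$ in $\mathcal P$ is a sequence of complex varieties $\mathbb C^k=Y_0\supset\dots\supset Y_j$ such that $Q_i$ does not vanish identically on $Y_{i-1}$ and $Y_i$ is an irreducible component of $Y_{i-1}\cap\{Q_i=0\}$. Then $\dim Y_i=k-i$. By Bézout's inequality, each tuple has at most $d^j$ flags.

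Let $Y$ be an irreducible component of the complex zero set of $\mathcal P_x$ with $x\in Y$. Any flag in $\mathcal P_x$ whose last term contains $Y$ extends to one ending at $Y$, because some member of $\mathcal P_x$ is nonzero on each larger irreducible variety. Moreover, $Y$ determines $\mathcal P_x$, which is the set of members of $\mathcal P$ vanishing on $Y$.

We divide the points with $m_x\le T$ into three classes.

1. *The point $x$ is not isolated in the complex zero set of $\mathcal P_x$.* Then $\mathcal P_x$ is determined by a flag with $j\le k-1$. There are $O(s^{k-1})$ such flags. By (5), these points contribute $O_T(s^{k-1})$.

2. *The point $x$ is isolated, and it is the end of a flag for a $k$-tuple whose gradients at $x$ are dependent.* That tuple is tangent. By Lemma 8 and (5), these points contribute $o_T(s^k)$.

3. *The point $x$ is isolated, and every flag ending at $x$ belongs to a tuple with independent gradients at $x$.* We claim that $\mathcal P_x$ is clean at $x$. Its gradients span $\mathbb R^k$, since some flag ends at $x$. Let $Q_1,\dots,Q_j\in\mathcal P_x$ have independent gradients, and let the gradient of $P\in\mathcal P_x$ lie in their span. The components through $x$ of the successive intersections of the $Q_i$ form a flag. If $P$ did not vanish on its last term, we could extend this flag, first by $P$ and then down to $x$. The resulting tuple would have dependent gradients, a contradiction. This proves the claim. By Lemma 9, these points contribute at most $M_kN(\mathcal P)$, or $M_k^{\rm cl}N(\mathcal P)$ if $S$ is closed.

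The total error is $O(s^k/T)+o_T(s^k)$. Since $T$ is arbitrary, the theorem follows. $\square$

**Theorem 11.** *For fixed $k,d\ge1$, as $s\to\infty$,*
$$B(k,d,s)\sim M_k\frac{(sd)^k}{k!},\qquad B^{\rm cl}(k,d,s)\sim M^{\rm cl}_k\frac{(sd)^k}{k!}.$$

*Proof.* The lower bounds are given by Proposition 1.

Let $S$ be defined by $s$ polynomials of degree at most $d$, and let $\mathcal P$ be the family of their distinct real irreducible factors. Then $S$ is a $\mathcal P$-set. The degrees $d_i$ of these factors sum to at most $sd$, so there are at most $sd$ of them.

Bézout's inequality bounds the number of isolated zeros of a square system by the product of its degrees, even in the presence of components of positive dimension [Hei83]. Hence
$$N(\mathcal P)\le\sum_{i_1<\dots<i_k}d_{i_1}\cdots d_{i_k}\le\frac{(sd)^k}{k!},$$
and Theorem 10 gives the upper bounds. $\square$
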